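\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\ep}{\varepsilon}
\newcommand{\pfrac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\ptmatrix}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title[Absolutely convergent formulas for mock theta coefficients]{Absolutely convergent formulas for the coefficients of Ramanujan's mock theta functions}
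\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersen and Anderson gave exact formulas of Rademacher type for the seventeen mock theta functions of Ramanujan's last letter. Their series converge slowly, by cancellation among Kloosterman sums. We replace the Bessel function by a fixed function with the same behavior at infinity and obtain exact formulas, with the same Kloosterman sums, that converge absolutely and faster than any power. This works for sixteen of the functions. For the third order function $\chi(q)$ we prove that it is impossible, and that one additional series repairs it. We classify the possible kernels and describe their optimal decay in terms of the density of a set of Laplace eigenvalues. We also prove equally rapid formulas for harmonic Maass forms of every weight $k\geq 0$ in $\frac12\Z$, including weight one, and every unitary representation.
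\end{abstract}

\maketitle

\section{Introduction}

Rademacher's series for the partition function \cite{Ra},
\[
 p(n)=\frac{2\pi}{(24n-1)^{3/4}}\sum_{c=1}^\infty\frac{A_c(n)}{c}I_{3/2}\pfrac{\pi\sqrt{24n-1}}{6c},
\]
converges for a simple reason: the Kloosterman sum $A_c(n)$ has at most $c$ terms, and $I_{3/2}(x)\ll x^{3/2}$ near zero. Matters are more delicate for Ramanujan's mock theta function
\[
 f(q)=\sum_{n=0}^\infty\frac{q^{n^2}}{(-q;q)_n^2}.
\]
After work of Dragonette \cite{Dr}, Andrews \cite{An} conjectured a formula for its coefficients in which $I_{1/2}$ takes the place of $I_{3/2}$. Bringmann and Ono \cite{BO} proved the conjecture, and Ahlgren and Dunn \cite{AD} showed that the series is not absolutely convergent.

Andersen and Anderson \cite{AA} extended this formula to all seventeen mock theta functions of Ramanujan's last letter. Write $\alpha_\vartheta(n)$ for the $n$-th coefficient of $\vartheta$. Their result is
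\begin{equation}\label{eq:AA}
 \alpha_\vartheta(n)=\frac{2\pi}{\sqrt[4]{d_n}}\sum_{c=1}^\infty\frac{A_c(n|\vartheta)}{c}I_{1/2}\pfrac{L_n}{c},
 \qquad L_n=\frac{\pi m\sqrt{d_n}}{N}.
\end{equation}
Here $d_n$ is linear in $n$, the Kloosterman sum $A_c(n|\vartheta)$ is recalled in Section~\ref{sec:data}, and $N$ and $m$ are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|c|c|}\hline
\vartheta & f,\omega & \chi & \phi,\psi & \mathcal F_0,\mathcal F_1,\mathcal F_2 & \phi_0,\phi_1,\psi_0,\psi_1 & f_0,f_1,F_0,F_1\\ \hline
N & 6&18&24&42&60&60\\ \hline
m & 1&1&1&1&1&2\\ \hline
\end{array}
\]
Throughout, $\vartheta$ is a function from this table and $d_n>0$. The table contains $\omega$ and fifteen functions from the letter. The other two are $\chi_0(q)=2F_0(q)-\phi_0(-q)$ and $\chi_1(q)=2F_1(q)+q^{-1}\phi_1(-q)$, so their formulas follow by linearity.

The convergence of \eqref{eq:AA} comes from cancellation in the sum over $c$. For fixed $n$, the estimate in \cite{AA} bounds the error after $X$ terms by $O(X^{-\delta})$ for some $\delta>0$. For $f(q)$, the estimates of Ahlgren and Dunn \cite{AD} and Sun \cite{Sun} give $O(X^{-1/3+\ep})$, and they give $O(n^{-1/147+\ep})$ when $X$ is a fixed multiple of $\sqrt n$. Jennings-Shaffer and Uncu \cite[\S8.1]{JU} have since obtained cancellation, and Poincar\'e series of weight $1/2$, for every unitary representation of $\Mp_2(\Z)$. This approach has a limit. The Linnik--Selberg conjecture predicts an error $O(X^{-1/2+\ep})$, and Proposition~\ref{prop:omega} shows that the exponent cannot be lowered further.

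Our main result passes this limit by changing the Bessel function. The Kloosterman sums stay the same, and the formula stays exact.

\begin{theorem}\label{thm:main}
Let $\vartheta\neq\chi$ and fix $a>\frac{\pi}{12}[\SL_2(\Z):\Gamma_0(N)]$. With $\lambda$ running over the distinct eigenvalues of the odd Maass cusp forms on $\Gamma_0(N)$, define
\[
 H(\nu)=e^{a(\nu^2-\frac14)}\prod_\lambda\left(1-\frac{(\nu^2-\frac14)^2}{\lambda^2}\right),
 \qquad
 \Phi(x)=\frac1{2\pi i}\int_{(1)}H(\nu)I_\nu(x)\frac{2\nu\,d\nu}{\nu^2-\frac14}.
\]
Then $\Phi(x)=I_{1/2}(x)+O(e^{-x})$ for $x\geq1$, and for every $n$ we have
\begin{equation}\label{eq:main}
 \alpha_\vartheta(n)=\frac{2\pi}{\sqrt[4]{d_n}}\sum_{c=1}^\infty\frac{A_c(n|\vartheta)}{c}\Phi\pfrac{L_n}{c}.
\end{equation}
The series converges absolutely. Uniformly in $n$ and $X\geq L_n$, the absolute values of the terms with $c>X$ sum to
\begin{equation}\label{eq:tail}
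 O\left(d_n^{1/4}\exp\left(-\tfrac1{8a}\log^2(X/L_n)\right)\right).
\end{equation}
\end{theorem}

In particular, $n^{1/2+\ep}$ terms give $\alpha_\vartheta(n)$ with error $O_{A,\ep}(n^{-A})$ for every $A$.

Call a smooth function $\Phi$ on $(0,\infty)$ a \emph{rapid kernel} if, for all $j\geq0$ and $A>0$,
\[
 \Phi^{(j)}(x)\ll x^A\quad(x\to0),\qquad (\Phi-I_{1/2})^{(j)}(x)\ll x^{-A}\quad(x\to\infty).
\]
Call it \emph{exact for $\vartheta$} if \eqref{eq:main} holds for all $n$. The kernel of Theorem~\ref{thm:main} is rapid. The next theorem explains why $\chi(q)$ was left out, and supplies its formula. Let
\[
 R_c(n)=\#\{b\bmod 4c: b^2\equiv 1-24n\ (8c)\}.
\]

\begin{theorem}\label{thm:chi}
No rapid kernel is exact for $\chi$. However, there are a rapid kernel $\Phi$ and a function $\Psi$, both $O(\exp(-\kappa\log^2x))$ for $x\leq1$ with some $\kappa>0$, such that for all $n$
\[
 \alpha_\chi(n)=\frac{2\pi}{\sqrt[4]{d_n}}\sum_{c=1}^\infty\frac{A_c(n|\chi)}{c}\Phi\pfrac{L_n}{c}
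 +\frac{2\pi}{\sqrt{d_n}}\sum_{c=1}^\infty\pfrac{-3}{c}R_c(n)\Psi\pfrac{\sqrt{d_n}}{12c}.
\]
\end{theorem}

One might hope for a kernel that does not involve the spectrum, or one that decays faster. In \eqref{eq:E} we attach to $\vartheta$ the set $\E_\vartheta$ of those eigenvalues which contribute to \eqref{eq:AA}. Let $\underline\delta$ and $\overline\delta$ be the lower and upper limits of $\#(\E_\vartheta\cap[0,\Lambda])/\Lambda$ as $\Lambda\to\infty$. Let $\kappa_\vartheta$ be the supremum of the $\kappa$ for which some exact rapid kernel is $O(\exp(-\kappa\log^2x))$ for $x\leq1$.

\begin{theorem}\label{thm:optimal}
Let $\vartheta\neq\chi$. A rapid kernel $\Phi$ is exact for $\vartheta$ if and only if
\[
 \int_0^\infty\big(\Phi(x)-I_{1/2}(x)\big)K_{it}(x)\frac{dx}{x}=0\qquad\text{whenever }\tfrac14+t^2\in\E_\vartheta.
\]
Moreover, with the convention $1/0=\infty$,
\[
 \frac1{8\pi\overline\delta}\leq\kappa_\vartheta\leq\frac1{8\pi\underline\delta}.
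\]
\end{theorem}

\begin{remark*}
We expect $\E_\vartheta$ to have a positive density $\delta$. In that case the shape of \eqref{eq:tail} is optimal and $\kappa_\vartheta=1/(8\pi\delta)$. We have not proved that $\kappa_\vartheta$ is finite. By the theorem, doing so would produce $\gg\Lambda$ distinct eigenvalues below $\Lambda$ on $\Gamma_0(N)$ for arbitrarily large $\Lambda$, which is an open problem.
\end{remark*}

Rapid formulas are not special to Ramanujan's examples or to weight $1/2$. In the next theorem, $S(h,n,c)$ is the matrix-valued Kloosterman sum \eqref{eq:S}. Definitions are given in Section~\ref{sec:general}.

\begin{theorem}\label{thm:general}
Let $k\in\frac12\Z$ with $k\geq0$, and let $\rho$ be a finite-dimensional unitary representation of $\Mp_2(\Z)$. Let $F$ be a harmonic Maass form of weight $k$ and type $\rho$ with holomorphic part $\sum\alpha(n)q^n$. Then there are a cusp form $\sum\theta(n)q^n$ and functions $\Phi$, $\Psi$ such that for all $n>0$
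\begin{multline*}
 \alpha(n)=\theta(n)+2\pi\sum_{h<0}\pfrac{n}{|h|}^{\frac{k-1}2}\sum_{c=1}^\infty\frac{S(h,n,c)\alpha(h)}{c}\Phi\pfrac{4\pi\sqrt{|h|n}}{c}\\
 +n^{\frac{k-1}2}\sum_{c=1}^\infty\frac{S(0,n,c)}{c}\Psi\pfrac{\sqrt n}{c}.
\end{multline*}
Both functions are $O(\exp(-\kappa\log^2x))$ for $x\leq1$, with $\kappa=\kappa(k,\rho)>0$. The function $\Phi$ depends only on $k$ and $\rho$, and $\Phi(x)=I_{|k-1|}(x)+O(e^{-x})$ for $x\geq1$. The function $\Psi$ depends linearly on the principal part of $F$ and takes values in the fixed space of $\rho(T)$.
\end{theorem}

The cusp form is needed because the principal part cannot detect it. By induction of representations, the theorem covers every mock theta function of weight $1/2$. It also covers weight one, where we know of no convergent formula of Rademacher type.

The proofs adapt several known ideas. The series $\sum_c c^{-1}A_c(n|\vartheta)I_\nu(L_n/c)$ is a trace of Niebur's Poincar\'e series \cite{Ni}. For $\vartheta\neq\chi$ it continues to an even meromorphic function of $\nu$. We treat it as one treats an $L$-function in the approximate functional equation \cite[\S5.2]{IK}, with $H$ canceling all of its infinitely many poles. Multipliers that annihilate infinitely many automorphic forms were used for another purpose by Beuzart-Plessis, Liu, Zhang, and Zhu \cite{BLZZ}. Our spectral identity \eqref{eq:spectral} is a relative of the opposite-sign Kuznetsov formulas in \cite{AhAn,AD}. Theorem~\ref{thm:general} uses the pseudo-Laplacian of Lax and Phillips \cite{LP} in the manner of Colin de Verdi\`ere \cite{CdV}.

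The paper is organized as follows. Section~\ref{sec:poincare} computes the effect of a change of kernel on \eqref{eq:AA}. Section~\ref{sec:formulas} constructs the kernels and proves the formulas of Theorems~\ref{thm:main} and~\ref{thm:chi}. The converse statements are proved in Section~\ref{sec:converse}, and Theorem~\ref{thm:general} in Section~\ref{sec:general}.

\section{Ramanujan's mock theta functions and odd Poincar\'e series}\label{sec:poincare}

\subsection{The Kloosterman sums}\label{sec:data}

We need the following data from \cite[\S\S3.4 and 4]{AA}. For each $\vartheta$, the integers $n$ are divided into at most four residue classes. As $n$ runs through one class, $d_n$ runs through the positive integers in a residue class modulo $4N$. There is an odd function $\xi_n:\Z/2N\Z\to\R$, written $c_n\xi$ in \cite{AA}, which depends only on the class of $n$. For $f$ and $\chi$ we have $d_n=24n-1$, and we may take $\xi_n(b)=\pfrac{-3}{b}$. Let
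\[
 A_c^{(v)}(n)=\sqrt{\frac c{2N}}\sum_{\substack{b\bmod 2Nc\\ b^2\equiv-d_n\,(4Nc)}}\xi_n(b)\sin\pfrac{-\pi vb}{Nc}.
\]
Put $A_c(n|\vartheta)=A_c^{(1)}(n)$ if $m=1$. If $m=2$, put $A_c(n|\vartheta)=\sqrt2A_c^{(2)}(n)-2A^{(1)}_{c/2}(n)$, omitting the last term for odd $c$. With this notation \eqref{eq:AA} is \cite[Theorem~4.2]{AA}. We use only the trivial bound $A_c(n|\vartheta)\ll c$, which holds uniformly in $n$ because $A_c(n|\vartheta)$ is a bounded combination of Kloosterman sums for a unitary representation \cite[\S4.1]{AA}.

For a function $g$ on $(0,\infty)$ write
\[
 \Sn[g]=\frac{2\pi}{\sqrt[4]{d_n}}\sum_{c=1}^\infty\frac{A_c(n|\vartheta)}{c}\,g\pfrac{L_n}{c},
\]
so that $\alpha_\vartheta(n)=\Sn[I_{1/2}]$.

\subsection{Traces of Poincar\'e series}

Let $\Gamma=\Gamma_0(N)$. Let $\mathcal Q_n$ be the set of positive definite integral forms $Q=[Nc,b,*]$ of discriminant $-d_n$, and let $\tau_Q=(-b+i\sqrt{d_n})/2Nc$. For a $\Gamma$-invariant function $G$ define
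\[
 \tr_nG=\sum_{Q\in\Gamma\backslash\mathcal Q_n}\frac{\xi_n(b)\,G(\tau_Q)}{|\Gamma_Q/\{\pm1\}|}.
\]
Suppose that $g$ is continuous and $g(x)\ll x^\sigma$ near zero for some $\sigma>\frac12$. Then
\[
 P[g](\tau)=\sum_{v\mid m}\mu(m/v)\sqrt v\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\im\gamma\tau)^{1/2}g(2\pi v\im\gamma\tau)\sin(2\pi v\re\gamma\tau)
\]
converges absolutely, by comparison with an Eisenstein series. The same comparison gives
\begin{equation}\label{eq:bounded}
 P[g]\ll_\sigma1\qquad\text{if}\qquad|g(x)|\leq\min(x^\sigma,x^{-1}).
\end{equation}
The function $P[g]$ is odd, meaning that it changes sign under $\tau\mapsto-\bar\tau$. Unfolding $\tr_nP[g]$ gives a sum over $\Gamma_\infty\backslash\mathcal Q_n$, that is, over $c\geq1$ and $b\bmod 2Nc$ with $b^2\equiv-d_n\ (4Nc)$. Hence
\begin{equation}\label{eq:trace}
 \Sn[g]=\frac{2\pi}{\sqrt{d_n}}\tr_nP[g].
\end{equation}

Let $\Delta=-y^2(\partial_x^2+\partial_y^2)$ and $\D=(x\frac d{dx})^2-x^2-\frac14$. Then $\Delta P[g]=-P[\D g]$, and $I_\nu$ and $K_\nu$ are eigenfunctions of $\D$ with eigenvalue $\nu^2-\frac14$. For a rapid kernel $\Phi$, the function $\D\Phi$ decays rapidly at $0$ and at $\infty$. Therefore
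\[
 H_\Phi(\nu)=\int_0^\infty\D\Phi(x)K_\nu(x)\frac{dx}x
\]
is even and entire. Integration by parts and the Wronskian $x(I_\nu'K_\nu-I_\nu K_\nu')=1$ give
\begin{equation}\label{eq:HPhi}
 H_\Phi(\tfrac12)=1,\qquad H_\Phi(\nu)=(\nu^2-\tfrac14)\int_0^\infty(\Phi-I_{1/2})K_\nu\frac{dx}x\quad\text{for }|\re\nu|<\tfrac12.
\end{equation}

Zero is an isolated point of the spectrum of $\Delta$ on $L^2(\Gamma\backslash\H)$, and its eigenfunctions are constant. So $\Delta$ has a bounded inverse on odd functions. Fix a smooth function $\eta$ with $\eta(x)=1$ for $x\leq1$ and $\eta(x)=0$ for $x\geq2$. The commutator $[\D,\eta]$ is a first order operator supported on $[1,2]$.

\begin{proposition}\label{prop:change}
Let $\Phi$ be a rapid kernel and let $G_\Phi=\Delta^{-1}P[\D\Phi]$. Then
\[
 \alpha_\vartheta(n)-\Sn[\Phi]=\frac{2\pi}{\sqrt{d_n}}\tr_nG_\Phi.
\]
\end{proposition}

\begin{proof}
For $\frac12<\nu\leq1$ let $z=\frac14-\nu^2$ and $g_\nu=\eta I_\nu+(1-\eta)I_{1/2}-\Phi$. Then $(\Delta-z)P[g_\nu]=P[k_\nu]$, where
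\[
 k_\nu=\D\Phi-z\big((1-\eta)I_{1/2}-\Phi\big)-[\D,\eta](I_\nu-I_{1/2}).
\]
By \eqref{eq:bounded}, both $P[g_\nu]$ and $P[k_\nu]$ are bounded, and $P[k_\nu]\to P[\D\Phi]$ uniformly as $\nu\to\frac12$. Hence $P[g_\nu]=(\Delta-z)^{-1}P[k_\nu]$ tends to $G_\Phi$ in the graph norm of $\Delta$. By elliptic regularity the convergence is locally uniform.

Near zero we have $I_\nu(x)=(x/2)^\nu/\Gamma(\nu+1)+O(x^{\nu+2})$. So \eqref{eq:AA} shows that the Dirichlet series $\sum A_c(n|\vartheta)c^{-1-\nu}$ converges at $\nu=\frac12$. By Abel's theorem, $\Sn[g_\nu]\to\Sn[I_{1/2}]-\Sn[\Phi]$. Now apply \eqref{eq:trace}.
\end{proof}

\subsection{The spectral expansion}

Let $u$ run over a real orthonormal basis of the odd Maass cusp forms on $\Gamma$, chosen to be eigenfunctions of the Hecke operators $T_p$ with $p\nmid N$. For an eigenvalue $\lambda$ write $\lambda=\frac14-\nu_\lambda^2$ with $0\leq\re\nu_\lambda<\frac12$. If $\Delta u=\lambda u$, write
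\[
 u(\tau)=\sum_{j\geq1}r_u(j)\sqrt y\,K_{\nu_\lambda}(2\pi jy)\sin(2\pi jx),\qquad r_u=\sum_{v\mid m}\mu(m/v)\sqrt v\,r_u(v).
\]
For $g$ as in \eqref{eq:bounded}, unfolding gives
\begin{equation}\label{eq:unfold}
 \langle P[g],u\rangle=\frac{r_u}2\int_0^\infty g(x)K_{\nu_\lambda}(x)\frac{dx}x.
\end{equation}
The spectral theorem \cite[Theorem~7.3]{Iw} now yields
\begin{equation}\label{eq:expansion}
 G_\Phi=\sum_\lambda\frac{H_\Phi(\nu_\lambda)}{2\lambda}\sum_{\Delta u=\lambda u}r_uu
 +\frac1{4\pi}\sum_{\mathfrak a}\int_\R\frac{\langle P[\D\Phi],E_{\mathfrak a}(\cdot,\frac12+it)\rangle}{\frac14+t^2}E_{\mathfrak a}(\cdot,\tfrac12+it)\,dt,
\end{equation}
where $E_{\mathfrak a}$ is the Eisenstein series at the cusp $\mathfrak a$. The expansion converges absolutely and locally uniformly. This follows from the Cauchy--Schwarz inequality, since the squares of the eigenfunctions with eigenvalue at most $\Lambda$, discrete and continuous together, have total size $O(\Lambda)$ on compact sets \cite[Proposition~7.2]{Iw}.

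The reflection $\tau\mapsto-\bar\tau$ sends $E_{\mathfrak a}$ to $E_{-\mathfrak a}$. The cusps of $\Gamma$ are the fractions $p/\ell$ with $\ell\mid N$, where $p$ matters only modulo $(\ell,N/\ell)$. For $N\in\{6,24,42,60\}$ we always have $(\ell,N/\ell)\leq2$, so every Eisenstein series is even and the integrals in \eqref{eq:expansion} vanish. Define
\begin{equation}\label{eq:E}
 B_\lambda(n)=\sum_{\Delta u=\lambda u}r_u\tr_nu,\qquad\E_\vartheta=\{\lambda:B_\lambda(n)\neq0\text{ for some }n\}.
\end{equation}
We have shown that for $\vartheta\neq\chi$ and every rapid kernel $\Phi$,
\begin{equation}\label{eq:spectral}
 \alpha_\vartheta(n)-\Sn[\Phi]=\frac\pi{\sqrt{d_n}}\sum_{\lambda\in\E_\vartheta}\frac{H_\Phi(\nu_\lambda)}\lambda B_\lambda(n).
\end{equation}
The same eigenvalues limit the convergence of the original series.

\begin{proposition}\label{prop:omega}
Suppose that $\vartheta\neq\chi$ and $\alpha_\vartheta(n)\neq0$. Then the error after $X$ terms of \eqref{eq:AA} is not $O(X^{-1/2-\ep})$ for any $\ep>0$.
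\end{proposition}

\begin{proof}
Applying \eqref{eq:spectral} to a rapid kernel that vanishes on $(0,L_n]$, we see that some $B_\lambda(n)$ is nonzero. For $\re\nu>\frac12$ and $z=\frac14-\nu^2$ we have $P[\eta I_\nu]=-(\Delta-z)^{-1}P[[\D,\eta]I_\nu]$. By \eqref{eq:trace} and \eqref{eq:unfold},
\[
 \Sn[I_\nu]=\Sn[(1-\eta)I_\nu]-\frac\pi{\sqrt{d_n}}\sum_\lambda\frac{B_\lambda(n)}{\lambda-z}\int_0^\infty([\D,\eta]I_\nu)K_{\nu_\lambda}\frac{dx}x.
\]
The right side is meromorphic in $\nu$. At $\nu=\nu_\lambda$ the integral equals $-1$ by the Wronskian relation, so there is a pole with $\re\nu\geq0$. On the other hand, an error $O(X^{-1/2-\ep})$ with $\ep<1$ would make $\sum A_c(n|\vartheta)c^{-1-\nu}$ converge for $\re\nu>-\ep$. Then $\Sn[I_\nu]$ would be holomorphic there.
\end{proof}

\section{From conditional to absolute convergence}\label{sec:formulas}

\subsection{Construction of the kernels}

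For use in Section~\ref{sec:general} we allow any $\nu_0\geq0$ in place of $\frac12$. We say that a function of $\nu=\sigma+it$ has \emph{type $a$} if for some $\ep>0$ it is
\[
 \ll\exp\big((2a-\ep)\sigma^2-\ep t^2\big).
\]
Multiplication by a factor of size $\exp(o(|\nu|^2))$ preserves this property.

\begin{lemma}\label{lem:H}
Let $\E$ be a set of positive numbers with $\#(\E\cap[0,\Lambda])\leq(\delta+o(1))\Lambda$ as $\Lambda\to\infty$. Let $a>\pi\delta$ and $z=\nu_0^2-\nu^2$. Then
\[
 H(\nu)=e^{-az}\prod_{\lambda\in\E}\left(1-\frac{z^2}{\lambda^2}\right)
\]
is an even entire function of type $a$ with $H(\nu_0)=1$. The functions $H(\nu)/(\lambda-z)$ have type $a$ uniformly for $\lambda\in\E$.
\end{lemma}

\begin{proof}
As $R\to\infty$, partial summation gives
\[
 \sum_{\lambda\in\E}\log\left(1+\frac{R^2}{\lambda^2}\right)=\int_0^\infty\frac{\#(\E\cap[0,t])}t\cdot\frac{2R^2\,dt}{t^2+R^2}\leq(\pi\delta+o(1))R.
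\]
So the product is $O(e^{(a-\ep)|z|})$ for small $\ep$. The first claim follows because $|z|\leq\sigma^2+t^2+\nu_0^2$ and $-\re z\leq\sigma^2-t^2$. Dividing by $\lambda-z$ replaces one factor by $(1+z/\lambda)/\lambda$, which is $O(1+|z|^2/\lambda^2)$.
\end{proof}

\begin{lemma}\label{lem:Phi}
Let $H$ be even, entire, and of type $a$, with $H(\nu_0)=1$. Define
\[
 \Phi(x)=\frac1{2\pi i}\int_{(\sigma)}H(\nu)I_\nu(x)\frac{2\nu\,d\nu}{\nu^2-\nu_0^2},\qquad\sigma>\nu_0.
\]
Then $\Phi(x)\ll\exp(-\kappa\log^2x)$ for $x\leq1$ with some $\kappa>\frac1{8a}$, and $\Phi(x)=I_{\nu_0}(x)+O(e^{-x})$ for $x\geq1$. If $\nu_0=\frac12$, then $\Phi$ is a rapid kernel and $H_\Phi=H$.
\end{lemma}

\begin{proof}
The power series of $I_\nu$ and \cite[(5.6.7)]{DLMF} give, uniformly for $\sigma\geq0$,
\[
 |I_\nu(x)|\leq\frac{(x/2)^\sigma I_0(x)}{|\Gamma(\nu+1)|}\ll x^\sigma e^{x+\pi|t|/2}.
\]
So the integral does not depend on $\sigma$, and $\Phi(x)\ll x^\sigma e^{(2a-\ep)\sigma^2}$ for $x\leq1$ and $\sigma\geq\nu_0+1$. For small $x$ we take $\sigma=\log(1/x)/(4a-2\ep)$, which gives the first bound with $\kappa=1/(8a-4\ep)$. Since $2I_\nu'=I_{\nu-1}+I_{\nu+1}$, every derivative of $\Phi$ is $O(x^A)$ near zero.

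Next move the contour to $\sigma=0$, taking a principal value if $\nu_0=0$. The pole at $\nu_0$ contributes $I_{\nu_0}(x)$. Using $I_{-it}-I_{it}=\frac{2i}\pi\sinh(\pi t)K_{it}$, we obtain
\begin{equation}\label{eq:KL}
 I_{\nu_0}(x)-\Phi(x)=\frac2{\pi^2}\int_0^\infty\frac{H(it)}{t^2+\nu_0^2}K_{it}(x)\,t\sinh(\pi t)\,dt.
\end{equation}
For $x\geq1$ we have $|K_{it}^{(j)}(x)|\leq|K_0^{(j)}(x)|\ll_je^{-x}$, which proves the claims at infinity.

Finally, let $\nu_0=\frac12$. Applying $\D$ to \eqref{eq:KL} gives
\[
 \D\Phi(x)=\frac2{\pi^2}\int_0^\infty H(it)K_{it}(x)\,t\sinh(\pi t)\,dt.
\]
The Kontorovich--Lebedev transform $g\mapsto\int_0^\infty gK_{it}\,dx/x$ is unitary from $L^2(dx/x)$ onto $L^2(2\pi^{-2}t\sinh(\pi t)\,dt)$, and the integral above is its inverse \cite[Chapter~2]{Ya}. Hence $H_\Phi=H$ on the imaginary axis, and so everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

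By Weyl's law, Lemma~\ref{lem:H} applies to the odd eigenvalues with $\delta=\frac1{12}[\SL_2(\Z):\Gamma]$ and $\nu_0=\frac12$. By Lemma~\ref{lem:Phi}, the function $\Phi$ is a rapid kernel and $H_\Phi(\nu_\lambda)=0$ for every odd eigenvalue $\lambda$. Thus \eqref{eq:main} follows from \eqref{eq:spectral}. The absolute values of the terms with $c>X\geq L_n$ have sum
\[
 \ll d_n^{-1/4}\exp\left(-\tfrac1{8a}\log^2(X/L_n)\right)\sum_{c>L_n}\exp\left(-(\kappa-\tfrac1{8a})\log^2(c/L_n)\right).
\]
The last sum is $O(L_n)$, which proves \eqref{eq:tail}. \qed

\subsection{The third order function $\chi$}

Now let $N=18$ and $m=1$. The reflection moves only the cusps $\pm1/\ell$ with $\ell\in\{3,6\}$, which have width $6/\ell$. Let $E_\ell=E_{1/\ell}-E_{-1/\ell}$, and let $r_\ell(s)$ be its coefficient of $\sqrt y\,K_{s-1/2}(2\pi y)\sin(2\pi x)$. Write $\zeta^*(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$.

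\begin{lemma}\label{lem:eis}
For $\re s>1$ we have
\[
 r(s):=r_3(s)+r_6(s)=\frac{4\sqrt3}{\zeta^*(2s)(2^s-1)(9^s-1)}
\]
and, for both values of $\ell$,
\[
 \tfrac12\tr_nE_\ell(\cdot,s)=D_n(s):=\sum_{c=1}^\infty\pfrac{-3}cR_c(n)\pfrac{\sqrt{d_n}}{12c}^s.
\]
\end{lemma}

\begin{proof}
A reduced fraction $p/\ell j$ with $(j,18/\ell)=1$ is equivalent to $\pm1/\ell$ according as $pj\equiv\pm1\ (3)$. Hence
\[
 E_\ell(\tau,s)=\sum_{\substack{j\geq1\\(j,18/\ell)=1}}\ \sum_{(p,\ell j)=1}\pfrac{-3}{pj}\pfrac{\ell y}{6|\ell j\tau-p|^2}^s.
\]
Apply Poisson summation in $p$. For $3\nmid J$ we have the Gauss sum
\[
 \sum_{p\,(3J)^\times}\pfrac{-3}pe\pfrac{-p}{3J}=-i\sqrt3\,\mu(J)\pfrac{-3}J.
\]
Taking $J=\ell j/3$, we find in both cases that
\[
 r_\ell(s)=\frac{4\sqrt3\,\pi^s}{\Gamma(s)(6\ell)^s}\sum_{(j,6)=1}\frac{\mu(j)}{j^{2s}}.
\]
This gives the formula for $r(s)$.

Since $\xi_n$ is odd, $\frac12\tr_nE_\ell=\tr_nE_{1/\ell}$. Unfold this trace and write $Q(x,\ell x+y)=[\ell c,B,C]$. Then $B\equiv b\ (3)$, and the trace is the sum of $\pfrac{-3}B(\sqrt{d_n}/12c)^s$ over $c\geq1$ and $B\bmod12c$ subject to
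\[
 B^2-4\ell cC=-d_n,\qquad c-B+\ell C\equiv0\pmod{18/\ell}.
\]
Because $-d_n\equiv1\ (24)$, the number $B$ is odd and the conditions at the prime $3$ reduce to $B\equiv c\not\equiv0\ (3)$. If $\ell=6$, what remains is $B^2\equiv-d_n\ (8c)$ for $B\bmod4c$, which has $R_c(n)$ solutions. If $\ell=3$, then $R_c(n)$ counts the solutions with $C$ even, while we require $C\equiv c+1\ (2)$. For odd $c$ these conditions agree. For even $c$ the substitution $B\mapsto B+6c$ changes the parity of $C$, so the count is again $R_c(n)$.
\end{proof}

An odd function has opposite inner products with $E_{1/\ell}$ and $E_{-1/\ell}$. So Lemma~\ref{lem:eis}, with the unfolding that gave \eqref{eq:unfold}, shows that the integrals in \eqref{eq:expansion} contribute
\begin{equation}\label{eq:continuous}
 \frac1{8\pi}\int_\R r(\tfrac12-it)D_n(\tfrac12+it)\frac{H_\Phi(it)}{\frac14+t^2}\,dt
\end{equation}
to $\tr_nG_\Phi$. The integrand is even in $t$, by the functional equation of the Eisenstein series and the unitarity of the scattering matrix.

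\begin{proof}[Proof of the formula in Theorem~\ref{thm:chi}]
Let
\[
 M(\nu)=\frac{\nu\,\zeta^*(2\nu)(2^{1/2-\nu}-1)(3^{1-2\nu}-1)}{1-2\nu},\qquad\text{so that}\qquad r(\tfrac12-\nu)=\frac{4\sqrt3\,\nu}{(1-2\nu)M(\nu)}.
\]
The function $M$ is entire of order one, and $M(\pm\frac12)\neq0$. Let $H_0$ be the function $H$ of Theorem~\ref{thm:main} formed with $N=18$, and put
\[
 H(\nu)=H_0(\nu)\frac{M(\nu)M(-\nu)}{M(\frac12)M(-\frac12)}.
\]
Let $\Phi$ be the kernel attached to $H$ by Lemma~\ref{lem:Phi}. The cusp forms drop out of \eqref{eq:expansion}, so $\tr_nG_\Phi$ equals \eqref{eq:continuous}.

Put $\nu=it$. Since the integrand is even, we may multiply it by $1-3\nu+4\nu^3=(1-2\nu)^2(1+\nu)$ without changing the integral. This gives
\[
 \tr_nG_\Phi=\frac{4\sqrt3}{2\pi i}\int_{(0)}\frac{\nu(1+\nu)}{1+2\nu}\frac{H(\nu)}{M(\nu)}D_n(\tfrac12+\nu)\,d\nu.
\]
Here $H/M$ is entire of type $a$. The poles of $E_{\pm1/\ell}$ at $s=1$ cancel, so $D_n(s)$ is holomorphic for $\re s\geq\frac12$, with polynomial growth in vertical strips. We move the contour to $\re\nu=1$ and insert the Dirichlet series. Proposition~\ref{prop:change} then gives the stated formula with
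\[
 \Psi(x)=\frac{4\sqrt3}{2\pi i}\int_{(1)}\frac{\nu(1+\nu)}{1+2\nu}\frac{H(\nu)}{M(\nu)}x^{1/2+\nu}\,d\nu.
\]
The bound for $\Psi$ follows by moving the contour to the right as in Lemma~\ref{lem:Phi}.
\end{proof}

\section{Hecke operators and the classification of kernels}\label{sec:converse}

\subsection{Separating the spectrum}

We first show that the terms of \eqref{eq:expansion} cannot cancel one another in all of the traces.

\begin{proposition}\label{prop:separate}
Suppose that the rapid kernel $\Phi$ is exact for $\vartheta$. Then $\vartheta\neq\chi$, and $H_\Phi(\nu_\lambda)=0$ for every $\lambda\in\E_\vartheta$.
\end{proposition}

\begin{proof}
In this proof $p$ denotes a prime with $p\equiv1\ (2N)$, and $T_pG(\tau)=G(p\tau)+\sum_{j\,(p)}G(\frac{\tau+j}p)$. Fix the class of $n$, and write $\tr^{(d)}$ for $\tr_n$ when $d=d_n$. The Hecke relation for Heegner divisors \cite[p.~507]{GKZ} reads
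\[
 \tr^{(d)}(T_pG)=\tr^{(dp^2)}G+\pfrac{-d}p\tr^{(d)}G+p\tr^{(d/p^2)}G,
\]
where the last term is omitted unless $p^2\mid d$. Since $p^2\equiv1\ (4N)$, all three indices belong to the same class. Proposition~\ref{prop:change} gives $\tr_nG_\Phi=0$ for all $n$. Hence $\tr_n(\mathcal TG_\Phi)=0$ for all $n$ and every polynomial $\mathcal T$ in the operators $T_p$.

Fix $n$. Each eigenfunction in \eqref{eq:expansion} determines, through its $T_p$-eigenvalues, a point of the compact space $\Omega=\prod_p[-p-1,p+1]$. Applying $\tr_n$ to the terms of \eqref{eq:expansion} therefore defines a finite complex measure on $\Omega$. This measure annihilates all polynomials, so it is zero by the Stone--Weierstrass theorem.

The Eisenstein series at $\frac12+it$ give the point $(2\sqrt p\cos(t\log p))_p$. This map is continuous, and it is injective for $t\geq0$ because logarithms of distinct primes are linearly independent over $\mathbb Q$. So the Eisenstein part of the measure has no atoms, while the cuspidal part is purely atomic. The two parts must vanish separately. If $\vartheta=\chi$, it follows that the integrand in \eqref{eq:continuous} is identically zero. This is impossible, since $H_\Phi(\frac12)=1$, the function $r$ is nonzero, and $D_n$ is nonzero because $R_1(n)=2$.

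It remains to check that cusp forms $u,u'$ with the same point in $\Omega$ have the same Laplace eigenvalue. Once this is known, summing the atoms that belong to $\lambda$ gives $H_\Phi(\nu_\lambda)B_\lambda(n)=0$, as required. Let $a_u(\ell)$ and $a_{u'}(\ell)$ be the normalized Hecke eigenvalues at primes $\ell\nmid N$, and let $\psi$ be a Dirichlet character modulo $2N$. Rankin--Selberg theory (see \cite[\S5.12]{IK}) gives
\[
 \sum_\ell a_u(\ell)a_{u'}(\ell)\psi(\ell)\ell^{-s}=e_\psi\log\frac1{s-1}+O(1)\qquad(s\to1^+).
\]
Here $e_\psi=1$ if the automorphic representation of $u'$ is the twist by $\psi$ of that of $u$, and $e_\psi=0$ otherwise. Summing over $\psi$ selects the primes $\ell\equiv1\ (2N)$. So $\sum_\psi e_\psi$ has the same value for $(u,u')$ as for $(u,u)$, and that value is positive. Twisting preserves the Laplace eigenvalue, which finishes the proof.
\end{proof}

This completes the proof of Theorem~\ref{thm:chi}.

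\subsection{Proof of Theorem~\ref{thm:optimal}}

The criterion for exactness follows from \eqref{eq:HPhi}, \eqref{eq:spectral}, and Proposition~\ref{prop:separate}. Lemmas~\ref{lem:H} and~\ref{lem:Phi}, applied to $\E_\vartheta$ with any $a>\pi\overline\delta$, give $\kappa_\vartheta\geq1/(8\pi\overline\delta)$.

Conversely, let $\Phi$ be an exact rapid kernel with $\Phi(x)\ll\exp(-\kappa\log^2x)$ for $x\leq1$. Integrating by parts, we have
\[
 H_\Phi(\nu)=(\nu^2-\tfrac14)\int_0^2\eta\Phi K_\nu\frac{dx}x+\int_1^\infty\D\big((1-\eta)\Phi\big)K_\nu\frac{dx}x.
\]
For $\sigma=\re\nu\geq0$ we have $|K_\nu(x)|\leq K_{\sigma+1}(x)\leq\Gamma(\sigma+1)(2/x)^{\sigma+1}$. Therefore
\[
 \log|H_\Phi(\nu)|\leq\frac{\sigma^2}{4\kappa}+o(|\nu|^2).
\]
Write $H_\Phi(\nu)=Y(\frac14-\nu^2)$. Then $Y$ is entire of exponential type, $Y(0)=1$, and $Y$ vanishes on $\E_\vartheta$. If $\frac14-\nu^2=iy$ then $\sigma^2=|y|/2+O(1)$, so $\log|Y(iy)|\leq(\frac1{8\kappa}+o(1))|y|$. Carleman's formula for the right half-plane \cite[\S3.7]{Ti} gives
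\begin{multline*}
 \sum_{\substack{\lambda\in\E_\vartheta\\\lambda\leq R}}\left(\frac1\lambda-\frac\lambda{R^2}\right)
 \leq\frac1{2\pi}\int_1^R\left(\frac1{y^2}-\frac1{R^2}\right)\log|Y(iy)Y(-iy)|\,dy\\
 +\frac1{\pi R}\int_{-\pi/2}^{\pi/2}\log|Y(Re^{i\theta})|\cos\theta\,d\theta+O(1).
\end{multline*}
The left side is at least $(\underline\delta+o(1))\log R$, and the right side is at most $(\frac1{8\pi\kappa}+o(1))\log R$. Hence $8\pi\kappa\underline\delta\leq1$. \qed

\section{The Lax--Phillips approach to arbitrary weight}\label{sec:general}

Let $\rho$ act on the space $V$. A harmonic Maass form of weight $k$ and type $\rho$ is a function $F:\H\to V$ with the following properties, as in \cite[\S2.1]{AA}. It satisfies $F(\gamma\tau)=\phi(\tau)^{2k}\rho(\mathfrak g)F(\tau)$ for $\mathfrak g=(\gamma,\phi)\in\Mp_2(\Z)$. It is harmonic in weight $k$. It differs from a finite sum $\sum_{h\leq0}\alpha(h)q^h$, its principal part, by a function that decays exponentially at infinity.

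Let $T=(\ptmatrix1101,1)$ and $Z=(-I,i)$. Passing to a subrepresentation, we may assume that $\rho(Z)=i^{-2k}$. For real $h$, let $\pi_h$ be the orthogonal projection onto the $e(h)$-eigenspace of $\rho(T)$. Define
\begin{equation}\label{eq:S}
 S(h,n,c)=e(-\tfrac k4)\sum_{d\,(c)^\times}e\pfrac{hd'+nd}c\pi_n\,\rho(\gamma,\sqrt{c\tau+d})^{-1}\pi_h,
\end{equation}
where $\gamma=\ptmatrix{d'}*cd\in\SL_2(\Z)$. This operator has norm at most $c$. In this section
\[
 s=\tfrac12(1+\nu),\qquad\lambda(\nu)=s(1-s),\qquad\nu_0=|k-1|,\qquad\lambda_0=\lambda(\nu_0).
\]

\subsection{The pseudo-Laplacian}

Put $(G|\mathfrak g)(\tau)=(\phi(\tau)/|\phi(\tau)|)^{-2k}\rho(\mathfrak g)^{-1}G(\gamma\tau)$, and let $\mathcal L$ be the Hilbert space of square-integrable functions invariant under this action. The operator $\Delta_k=\Delta+iky\partial_x$ is self-adjoint on $\mathcal L$, with quadratic form
\[
 \mathfrak q(G)=\|y\partial_yG\|^2+\|(y\partial_x-\tfrac{ik}2)G\|^2-\tfrac{k^2}4\|G\|^2.
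\]
Harmonicity of $F$ means that $\Delta_k(y^{k/2}F)=\lambda_0y^{k/2}F$.

The $n$-th Fourier coefficient of $G$ is $\int_0^1\pi_nG(x+iy)e(-nx)\,dx$, and for $n=0$ we call it the constant term. Let $\mathcal L'\subseteq\mathcal L$ consist of the functions whose constant term vanishes for $y>4$. Let $\Delta'$ be the self-adjoint operator on $\mathcal L'$ defined by the restriction of $\mathfrak q$. For $G$ in its domain, pairing with test functions in $\mathcal L'$ shows that $\Delta'G$ and $\Delta_kG$ agree except in the constant term at height $4$.

\begin{lemma}\label{lem:pseudo}
The spectrum of $\Delta'$ is discrete and lies in $[\lambda_0,\infty)$. For $\Lambda\geq1$ there are $O(\Lambda)$ eigenvalues below $\Lambda$. The eigenfunctions with eigenvalue $\lambda_0$ are the holomorphic cusp forms multiplied by $y^{k/2}$.
\end{lemma}

\begin{proof}
The operator $\Delta_k-\lambda_0$ is the Maass lowering operator followed by its adjoint. So $\mathfrak q(G)\geq\lambda_0\|G\|^2$, with equality exactly when $y^{-k/2}G$ is holomorphic. This gives the lower bound and the last claim.

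Cut the standard fundamental domain at $y=4$. Dropping the matching conditions on the boundary of the compact piece can only lower the eigenvalues. On that piece, $\mathfrak q$ plus a multiple of the squared norm dominates a multiple of the Euclidean Dirichlet integral. So it contributes $O(\Lambda)$ eigenvalues, by Weyl's law for the Neumann problem. Above the cut only Fourier modes $n\neq0$ occur, and they lie in finitely many classes modulo $1$. In the variable $\log y$, the $n$-th mode gives a Schr\"odinger operator on a half-line with potential $4\pi^2n^2y^2-2\pi kny+\frac14$. It has no eigenvalues below $\Lambda$ unless $|n|\ll\sqrt\Lambda$, and then it has $O(\sqrt\Lambda\log(2+\sqrt\Lambda/|n|))$ of them. The sum over $n$ is $O(\Lambda)$.
\end{proof}

\subsection{A family of Poincar\'e series}

Write $\mathcal P[g]=\sum g|\mathfrak g$, where $\mathfrak g$ runs over $\langle T,Z\rangle\backslash\Mp_2(\Z)$. In terms of the $M$-Whittaker function, define for $\re\nu>-1$
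\[
 \M_\nu(\tau)=\frac{\Gamma(s+\frac k2)}{\Gamma(2s)}\sum_{h<0}(4\pi|h|)^{-k/2}M_{-\frac k2,\frac\nu2}(4\pi|h|y)\,e(hx)\,\alpha(h).
\]
Then $\Delta_k\M_\nu=\lambda(\nu)\M_\nu$, and the $h$-th term is asymptotic to $y^{k/2}\alpha(h)q^h$ as $y\to\infty$ by \cite[(13.14.20)]{DLMF}. Two solutions of Whittaker's equation with the same growing asymptotic differ by a multiple of the $W$-function. Hence
\begin{equation}\label{eq:decay}
 \M_\nu-\M_{-\nu}\quad(\nu\in i\R)\qquad\text{and}\qquad\M_{\nu_0}-y^{k/2}\sum_{h<0}\alpha(h)q^h
\end{equation}
decay exponentially, together with their derivatives.

Fix a smooth function $\beta(y)$ that is $0$ for $y\leq2$ and $1$ for $y\geq3$. Define
\[
 g_\nu=\mathcal P\big[[\Delta_k,\beta](\M_\nu+y^{k/2}\alpha(0))\big],\qquad G_\nu=-(\Delta'-\lambda(\nu))^{-1}g_\nu.
\]
The function inside $\mathcal P$ is supported in $2\leq y\leq3$ and has only Fourier indices $h\leq0$. So $g_\nu$ lies in $\mathcal L'$ and is orthogonal to the $\lambda_0$-eigenspace, and we take the resolvent on the complement of that eigenspace. The power series of the $M$-function and Stirling's formula give $\|g_\nu\|\ll e^{O(|\nu|)}$ for $\re\nu\geq0$.

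Let $\E$ be the set of numbers $4(\lambda-\lambda_0)$, where $\lambda>\lambda_0$ is an eigenvalue of $\Delta'$. By Lemma~\ref{lem:pseudo} we may apply Lemma~\ref{lem:H} to $\E$; let $H$ and $a$ be as there. Since $4(\lambda(\nu)-\lambda_0)=\nu_0^2-\nu^2$, the function $H(\nu)G_\nu$ is holomorphic for $\re\nu>-1$, and
\begin{equation}\label{eq:type}
 \|H(\nu)G_\nu\|\text{ has type $a$ in the half-plane }\re\nu\geq0.
\end{equation}
For $n>0$ and $y>1$, the $n$-th Fourier coefficient of $G_\nu$ is a square-integrable solution of Whittaker's equation. We write it as $C_n(\nu)W_{k/2,\nu/2}(4\pi ny)$.

\begin{proposition}\label{prop:C}
The coefficients $C_n$ have the following properties.
\begin{enumerate}
\item The function $HC_n$ is holomorphic for $\re\nu\geq0$, decays rapidly in vertical strips there, and is even on the imaginary axis.
\item There is a cusp form $\sum\theta(n)q^n$ with $\alpha(n)-\theta(n)=(4\pi n)^{k/2}C_n(\nu_0)$ for all $n>0$.
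\item For $\re\nu\geq\nu_0+2$ we have
\begin{multline*}
 C_n(\nu)=2\pi\sum_{h<0}\frac{\sqrt{|h|/n}}{(4\pi|h|)^{k/2}}\sum_{c=1}^\infty\frac{S(h,n,c)\alpha(h)}cI_\nu\pfrac{4\pi\sqrt{|h|n}}c\\
 +\frac{\pi^sn^{-1/2}}{\Gamma(s+\frac k2)}\sum_{c=1}^\infty\frac{S(0,n,c)b(\nu)}c\pfrac{\sqrt n}c^\nu.
\end{multline*}
Here $b(\nu)\in\pi_0V$ is independent of $n$ and linear in the principal part, and $Hb$ is holomorphic and of type $a$ in this half-plane.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Holomorphy follows from that of $H(\nu)G_\nu$. The Wronskian of the $n$-th coefficient of $G_\nu$ with $M_{k/2,\nu/2}(4\pi ny)$ is the constant $\pm4\pi nC_n(\nu)\Gamma(2s)/\Gamma(s-\frac k2)$. Integrate it against a fixed test function on $(1,2)$ of integral one, and move the derivative off $G_\nu$ by parts. In a vertical strip, with $|\im\nu|\geq1$, this gives $C_n(\nu)\ll_ne^{O_n(|\nu|)}\|G_\nu\|$. The decay now follows from \eqref{eq:type}.

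For $\nu\in i\R$, the function $\mathcal P[\beta(\M_\nu-\M_{-\nu})]$ lies in the domain of $\Delta'$ by \eqref{eq:decay}, and $\Delta'-\lambda(\nu)$ maps it to $g_\nu-g_{-\nu}$. Away from the spectrum it therefore equals $G_{-\nu}-G_\nu$. For $y>1$ only the identity coset contributes to it, so it has no Fourier coefficients of positive index. Thus $C_n(\nu)=C_n(-\nu)$.

(2) Let $G=y^{k/2}F-\mathcal P[\beta(\M_{\nu_0}+y^{k/2}\alpha(0))]$. By \eqref{eq:decay} it decays exponentially, and its constant term vanishes for $y\geq3$. So $G$ is in the domain of $\Delta'$, and $(\Delta'-\lambda_0)G=-g_{\nu_0}$. By Lemma~\ref{lem:pseudo}, the difference $G-G_{\nu_0}$ is $y^{k/2}$ times a cusp form. Compare coefficients for $y>1$, using $W_{k/2,\nu_0/2}(y)=y^{k/2}e^{-y/2}$.

(3) Here $\re s>1$, so $\mathcal P[(1-\beta)\M_\nu]$ converges absolutely and is bounded. For $y>1$ its constant term is a bounded combination of $y^s$ and $y^{1-s}$, hence a multiple of $y^{1-s}$. The function
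\[
 U=G_\nu-\mathcal P[(1-\beta)\M_\nu]\in\mathcal L
\]
satisfies $\Delta_kU=\lambda(\nu)U$ except in the constant term on $2\leq y\leq4$. On $1<y<2$ its constant term is $b(\nu)y^s+b_1(\nu)y^{1-s}$, say. Replace the constant term for $y\geq2$ by this expression. The result is an eigenfunction of $\Delta_k$ which differs from the Eisenstein series $\mathcal P[y^sb(\nu)]$ by an element of $\mathcal L$. The two are equal, because $\lambda(\nu)\notin[\lambda_0,\infty)$.

So for $y>1$, the coefficients of $G_\nu$ of positive index are those of $\mathcal P[\M_\nu]+\mathcal P[y^sb(\nu)]$. The displayed formula is the classical Fourier expansion of these two series. The integrals involved do not depend on $\rho$; see \cite[proof of Theorem~1.9]{Br} and \cite[(3.384.9)]{GR}.

Finally, on $(1,2)$ the Wronskian of the constant term of $G_\nu$ with $y^{1-s}$ is $\pm\nu b(\nu)$. As in (1), this shows that $b$ is holomorphic and that $b(\nu)\ll e^{O(|\nu|)}\|G_\nu\|$. Now use \eqref{eq:type}.
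\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $\sigma=\nu_0+2$ we have
\[
 C_n(\nu_0)=\frac1{2\pi i}\int_{(\sigma)}H(\nu)C_n(\nu)\frac{2\nu\,d\nu}{\nu^2-\nu_0^2}.
\]
Indeed, part (1) of Proposition~\ref{prop:C} lets us move the contour to the imaginary axis, where the integrand is odd. If $k=1$ we take a principal value, and half of the residue at $\nu=0$ is $C_n(0)$.

Now insert parts (2) and (3). The bound $\|S(h,n,c)\|\leq c$ justifies integrating term by term. We obtain the formula of the theorem, with $\Phi$ as in Lemma~\ref{lem:Phi} and
\[
 \Psi(x)=\frac{(4\pi)^{k/2}}{2\pi i}\int_{(\sigma)}\frac{\pi^sH(\nu)b(\nu)}{\Gamma(s+\frac k2)}\,x^\nu\frac{2\nu\,d\nu}{\nu^2-\nu_0^2}.
\]
Lemma~\ref{lem:Phi} gives the bounds for $\Phi$. The factor multiplying $x^\nu$ has type $a$, so moving the contour to the right gives the same bound near zero for $\Psi$.
\end{proof}

\end{document}
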